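\documentclass[a4paper,11pt]{article}
\usepackage[textheight=23cm,textwidth=16cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mt}{Main Theorem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sg}{\mathfrak{P}^*}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\muinv}{\mu^{\mathrm{inv}}}
\DeclareMathOperator{\Vol}{Vol}

\title{A short proof of exponential mixing for \textsc{sde}s\\
with a degenerate Poisson noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nersesyan and Raqu\'epas showed that a dissipative stochastic differential
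equation with degenerate compound Poisson forcing mixes exponentially fast in
total variation, provided that its control system is approximately controllable
to some point and solidly controllable from that point. We give a short,
self-contained proof. It works at deterministic times and keeps only the noise
paths with a prescribed number of jumps, which form an open subset of a
Euclidean space. One change of variables and one contraction inequality then
replace the embedded chain, the couplings, the hitting-time estimates and the
separate existence proof. The jumps need only a first moment. Small
modifications cover independent Poissonian baths and drifts of class~$C^1$.
\begin{description}
\item[Key words:] Poisson noise, exponential mixing, controllability,
minorization
\item[MSC2020:] 60H10, 37A25, 93B05
\end{description}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

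This note concerns the long-time behaviour of the stochastic differential
equation (\textsc{sde})
\begin{equation}\label{sde}
  \mathrm{d}X_t=f(X_t)\dd t+B\dd Y_t,
  \qquad Y_t=\sum_{\tau_k\le t}\eta_k .
\end{equation}
Here $f$ is a smooth vector field on $\R^d$, and the linear map
$B:\R^n\to\R^d$ may have any rank. The times $\tau_1<\tau_2<\dotsb$ are the
points of a Poisson process of rate $\lambda>0$, and the jumps $\eta_k\in\R^n$
are i.i.d.\ and independent of these times.

For a control $\zeta\in C([0,T];\R^n)$, write $S_T(x,\zeta)$ for the value at
time $T$ of the solution of
\begin{equation}\label{control}
  \dot y_t=f(y_t)+B\zeta_t,\qquad y_0=x .
\end{equation}
We work under the three hypotheses of Nersesyan and Raqu\'epas~\cite{NR}. The
last two refer to the same point $\hat x\in\R^d$.
\begin{itemize}
\item[(C1)] \emph{Dissipativity.} For some scalar product on $\R^d$, with norm
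$\|\cdot\|$, and some $\alpha,\beta>0$, one has
$\langle f(y),y\rangle\le\beta-\alpha\|y\|^2$ on $\R^d$.

\item[(C2)] \emph{Approximate controllability to $\hat x$.} Given
$\epsilon,R>0$, there is a time $T>0$ such that each $x$ with $\|x\|\le R$
admits a control $\zeta$ with $\|S_T(x,\zeta)-\hat x\|<\epsilon$.

\item[(C3)] \emph{Solid controllability from $\hat x$.} There are
$\epsilon_0,T_0>0$, a compact set $\KK\subset C([0,T_0];\R^n)$ and a ball
$G\subset\R^d$ of positive radius such that $\Phi(\KK)\supset G$ whenever
$\Phi:\KK\to\R^d$ is continuous and
$\sup_{\zeta\in\KK}\|\Phi(\zeta)-S_{T_0}(\hat x,\zeta)\|\le\epsilon_0$.
\end{itemize}
Under (C1), the solutions of \eqref{sde} and \eqref{control} exist for all
positive times. Let $P_t(x,\cdot)$ be the transition function of the Markov
process~\eqref{sde}, and put $\Sg_t\mu=\int P_t(x,\cdot)\,\mu(\mathrm{d}x)$. A
probability measure is \emph{invariant} if it is fixed by every $\Sg_t$.

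\begin{mt}
Let \textnormal{(C1)--(C3)} hold. Suppose that $\eta_1$ has a finite first
moment and a continuous positive density $\varrho$ on $\R^n$. Then \eqref{sde}
has exactly one invariant probability measure $\muinv$, and there are $C,c>0$
such that
\begin{equation}\label{mixing}
  \|\Sg_t\mu-\muinv\|_{\mathrm{var}}
  \le C\e^{-ct}\Big(1+\int_{\R^d}\|x\|\,\mu(\mathrm{d}x)\Big)
\end{equation}
for all $t\ge0$ and all probability measures $\mu$ on $\R^d$.
\end{mt}

This is the Main Theorem of~\cite{NR}, with the assumption of finite variance
relaxed to a finite first moment.

Shirikyan~\cite{Sh} derived mixing in total variation from conditions of type
(C2) and (C3) on compact spaces. His noise is \emph{decomposable}: its law
splits off finite-dimensional factors with positive densities.
Raqu\'epas~\cite{Ra} treated a class of Brownian equations on $\R^d$ by
combining this method with Harris' theorem. The later criteria of Mertz,
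Nersesyan and Rissel~\cite{MNR} and of Cheng~\cite{Ch} also concern
decomposable or Brownian noise. For jump noise, Kulik~\cite{Ku} obtained
exponential ergodicity from a different non-degeneracy condition, by means of
time-stretching transformations.

The failure of decomposability is singled out in~\cite{NR} as the main
difficulty of the Poisson case. The proof given there, the only complete one we
know of, studies the chain $(X_{\tau_k})$. It couples two copies of this chain
in blocks, using measurable maximal couplings. It then bounds exponential
moments of three successive hitting times, and transfers the result back to
continuous time. Existence of an invariant measure is obtained separately. The
authors remark that their strategy could be rephrased through a local Doeblin
condition and Meyn--Tweedie theory, but do not carry this out.

\bigskip

Our starting point is that no substitute for decomposability is needed. To bound
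$P_T(x,\cdot)$ from below, one may discard all noise paths except those with
exactly $m$ jumps before the deterministic time $T$. These paths form an open
subset of a Euclidean space. On this set the noise has a positive density, and
$X_T$ is a smooth function of the jump times and sizes together. The lower bound
is therefore a matter of finite-dimensional calculus
(Proposition~\ref{prop:minor}). It makes $\Sg_T$ a strict contraction
(Proposition~\ref{prop:contr}), which gives existence, uniqueness and the rate
at once. The proof occupies Sections~\ref{sec:prelim} and~\ref{sec:mixing}.
Beyond elementary calculus and probability, it uses only Sard's theorem and
Banach's fixed point theorem. Section~\ref{sec:baths} and
Appendix~\ref{app:sard} contain extensions and are not needed for the Main
Theorem.

The individual ideas have precedents, and the contribution is the shorter route
through them. Imitating a control by jumps is taken from~\cite{NR}, and applying
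Sard's theorem to (C3) from~\cite{AKSS,Sh,NR}. The plan of
Proposition~\ref{prop:minor} is that of the Brownian case~\cite{Ra}. Fixing the
number of jumps and using a submersion is familiar from randomly switched
flows~\cite{BH,BLMZ}. Proposition~\ref{prop:contr} condenses the proofs of
Harris' theorem by Hairer and Mattingly~\cite{HM} and by Ca\~nizo and
Mischler~\cite{CM}. No result from these papers is assumed.

\subsubsection*{Notation}

For a finite signed measure $\sigma$ on $\R^d$, we write $|\sigma|$ for its
variation and $\|\sigma\|_1=|\sigma|(\R^d)$. For probability measures,
$\|\mu-\mu'\|_{\mathrm{var}}=\frac12\|\mu-\mu'\|_1$. The set of probability
measures with a finite first moment is $\PP_1$. Lebesgue measure is denoted by
$\Vol$, and $\Gamma$ is always a Borel subset of $\R^d$.

\section{Preliminaries}\label{sec:prelim}

For $T>0$ and $m\ge1$, consider the set of \emph{lists of $m$ kicks},
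\[
  W_{T,m}=\{w=(s_1,\dots,s_m,\xi_1,\dots,\xi_m):
  0<s_1<\dots<s_m<T,\ \xi_j\in\R^n\}.
\]
It is open in $\R^N$, where $N=m(n+1)$. Given $x\in\R^d$ and $w\in W_{T,m}$, let
$u$ solve
\begin{equation}\label{kicked}
  u_t=x+\int_0^tf(u_r)\dd r+\sum_{s_j\le t}B\xi_j ,
\end{equation}
and set $F_T(x,w)=u_T$. The map $F_T$ is smooth on $\R^d\times W_{T,m}$: it
alternates the flow of $f$, run for the times $s_1,s_2-s_1,\dots,T-s_m$, with
the translations by $B\xi_j$.

Put $V(y)=(1+\|y\|^2)^{1/2}$ and $b=1+\beta/\alpha$. The function $V$ is
$1$-Lipschitz, and (C1) gives
\begin{equation}\label{drift}
  \langle\nabla V,f\rangle\le\frac{\alpha+\beta}{V}-\alpha V\le-\alpha(V-b).
\end{equation}
Hence $\e^{\alpha t}(V(u_t)-b)$ does not increase between kicks, and it
increases by at most $\e^{\alpha s_j}\|B\xi_j\|$ at time $s_j$. It follows that
\begin{equation}\label{pathwise}
  V(u_t)\le\e^{-\alpha t}V(x)+b+\sum_{s_j\le t}\e^{-\alpha(t-s_j)}\|B\xi_j\| .
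\end{equation}

\begin{lemma}\label{lem:lyap}
There is $K>0$ such that
$\int V(y)\,P_t(x,\mathrm{d}y)\le\e^{-\alpha t}V(x)+K$ for all $x\in\R^d$ and
$t\ge0$.
\end{lemma}

\begin{proof}
Apply \eqref{pathwise} to each path of $X$. The expectation of the sum is
$\lambda\,\E\|B\eta_1\|\int_0^t\e^{-\alpha(t-s)}\dd s$, so
$K=b+\lambda\alpha^{-1}\E\|B\eta_1\|$ works.
\end{proof}

\begin{lemma}\label{lem:density}
With $p(w)=\lambda^m\e^{-\lambda T}\varrho(\xi_1)\cdots\varrho(\xi_m)$, which is
continuous and positive,
\[
  P_T(x,\Gamma)\ge\int_{W_{T,m}}\one_\Gamma(F_T(x,w))\,p(w)\dd w .
\]
\end{lemma}

\begin{proof}
On the event $\{\tau_m<T<\tau_{m+1}\}$, the list
$(\tau_1,\dots,\tau_m,\eta_1,\dots,\eta_m)$ has density $p$, and $X_T$ is its
image under $F_T(x,\cdot)$. So the right-hand side is the probability that this
event occurs and $X_T\in\Gamma$.
\end{proof}

The next lemma is the only link between controls and kicks that we need. It
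serves for both (C2) and (C3).

\begin{lemma}\label{lem:kicks}
Let $x\in\R^d$ and $T,\epsilon>0$, and let $\mathcal Z\subset C([0,T];\R^n)$ be
bounded. There are an integer $m$ and a continuous map
$\kappa:\mathcal Z\to W_{T,m}$ such that
\[
  \|F_T(x,\kappa(\zeta))-S_T(x,\zeta)\|\le\epsilon
  \qquad\text{for all }\zeta\in\mathcal Z .
\]
\end{lemma}

\begin{proof}
Let $h=T/m$, and define $\kappa(\zeta)$ by $s_j=(j-\frac12)h$ and
$\xi_j=\int_{(j-1)h}^{jh}\zeta_r\dd r$. Choose $M$ with $\|B\zeta_t\|\le M$ for
all $t$ and all $\zeta\in\mathcal Z$. Then
\begin{equation}\label{forcing}
  \sum_{j=1}^m\|B\xi_j\|\le MT,\qquad
  \Big\|\sum_{s_j\le t}B\xi_j-\int_0^tB\zeta_r\dd r\Big\|\le Mh
  \quad(0\le t\le T).
\end{equation}
By \eqref{pathwise}, the solution $u$ of \eqref{kicked} stays in the ball
$\{V\le V(x)+b+MT\}$. So does the solution $y$ of \eqref{control}, because
\eqref{drift} gives
$\frac{\mathrm d}{\mathrm dt}V(y_t)\le-\alpha(V(y_t)-b)+M$. If $\Lambda$ is a
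Lipschitz constant for $f$ on this ball, then
\[
  \|u_t-y_t\|\le Mh+\Lambda\int_0^t\|u_r-y_r\|\dd r .
\]
Gronwall's inequality gives $\|u_T-y_T\|\le Mh\,\e^{\Lambda T}$. Neither $M$ nor
$\Lambda$ depends on $m$ or $\zeta$, so any large $m$ will do.
\end{proof}

\section{Contraction argument and exponential mixing}\label{sec:mixing}

\subsection{A lower bound at a deterministic time}

We use Sard's theorem~\cite{Sa} in the following form: for a $C^\infty$ map from
an open subset of $\R^N$ to $\R^d$, the points where the derivative is not onto
have an image of Lebesgue measure zero.

\begin{proposition}\label{prop:minor}
For every $R>0$ there are a time $T\ge T_0$ and a nonzero positive measure $\nu$
such that $P_T(x,\cdot)\ge\nu$ whenever $\|x\|\le R$.
\end{proposition}

\begin{proof}
\emph{Step 1: A regular list of kicks.}
Apply Lemma~\ref{lem:kicks} to $\hat x$, $T_0$, $\epsilon_0$ and $\KK$, and
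write $F=F_{T_0}$ and $W=W_{T_0,m}$. Condition (C3) with
$\Phi=F(\hat x,\kappa(\cdot))$ shows that $F(\hat x,W)\supset G$. Since
$\Vol(G)>0$, Sard's theorem gives $\hat w\in W$ such that $D_wF(\hat x,\hat w)$
is onto.

\smallskip\noindent
\emph{Step 2: Starting near $\hat x$.}
Choose a linear map $\pi:\R^N\to\R^{N-d}$ that is injective on the kernel of
$D_wF(\hat x,\hat w)$. The map $(x,w)\mapsto(x,F(x,w),\pi w)$ then has an
invertible derivative at $(\hat x,\hat w)$. By the inverse function theorem, it
has a $C^1$ local inverse
\[
  (x,y,z)\mapsto(x,g_x(y,z)),
\]
defined on a product $U\times O\times O'$ of open balls with $U$ centred at
$\hat x$. (If $N=d$, omit $\pi$, $z$ and $O'$.) For each $x\in U$, the map $g_x$
is a diffeomorphism of $O\times O'$ onto an open subset of $W$, and
$F(x,g_x(y,z))=y$. The function $p(g_x)\,|\det Dg_x|$ is positive and continuous
in $(x,y,z)$. After shrinking the three balls, it is at least some $c_0>0$.
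Substituting $w=g_x(y,z)$ in Lemma~\ref{lem:density}, we get
\[
  P_{T_0}(x,\Gamma)\ge c_0\Vol(O')\Vol(\Gamma\cap O)=:\nu_0(\Gamma)
  \qquad\text{for all }x\in U .
\]

\smallskip\noindent
\emph{Step 3: Reaching $U$.}
Let $T_1$ be the time given by (C2) for $R$, with $\epsilon$ the radius of $U$.
If $\|x\|\le R$, then $S_{T_1}(x,\zeta)\in U$ for some control $\zeta$. As $U$
is open, Lemma~\ref{lem:kicks} with $\mathcal Z=\{\zeta\}$ gives a list $w$ with
$F_{T_1}(x,w)\in U$. By continuity, $F_{T_1}$ maps a product of neighbourhoods
of $x$ and $w$ into $U$. Lemma~\ref{lem:density} therefore bounds
$P_{T_1}(\cdot,U)$ below by a positive constant near $x$. By compactness,
$q=\inf_{\|x\|\le R}P_{T_1}(x,U)$ is positive. The Chapman--Kolmogorov relation
now gives the claim with $T=T_1+T_0$ and $\nu=q\nu_0$.
\end{proof}

\subsection{Contraction in a weighted norm}

\begin{proposition}\label{prop:contr}
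There are $T,L>0$ and $\theta\in(0,1)$ such that, for the norm
$\|\sigma\|_*=\int(L+V)\dd|\sigma|$,
\[
  \|\Sg_T\mu-\Sg_T\mu'\|_*\le\theta\,\|\mu-\mu'\|_*
  \qquad\text{for all }\mu,\mu'\in\PP_1 .
\]
\end{proposition}

\begin{proof}
Let $\gamma=\e^{-\alpha T_0}$, and choose $R>0$ with $\gamma+4K/R<1$. Take $T$
and $\nu$ from Proposition~\ref{prop:minor}, so that $\e^{-\alpha T}\le\gamma$.
Put $\delta=\nu(\R^d)\in(0,1]$ and $L=2K/\delta$. The norm
$\|P_T(x,\cdot)-\nu\|_1$ equals $1-\delta$ if $\|x\|\le R$. Otherwise it is at
most $1+\delta$, and $V(x)>R$. In both cases,
\[
  \|P_T(x,\cdot)-\nu\|_1\le1-\delta+2\delta V(x)/R .
\]
Since $\sigma=\mu-\mu'$ has total mass zero, we have
$\Sg_T\sigma=\int(P_T(x,\cdot)-\nu)\,\sigma(\mathrm{d}x)$. We use this identity
to bound $\|\Sg_T\sigma\|_1$, and Lemma~\ref{lem:lyap} with
$|\Sg_T\sigma|\le\Sg_T|\sigma|$ to bound $\int V\dd|\Sg_T\sigma|$. This gives
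\[
  \|\Sg_T\sigma\|_*
  \le\int\Big[L\Big(1-\delta+\frac{2\delta V}{R}\Big)+\gamma V+K\Big]\dd|\sigma|
  =\int\Big[\Big(1-\frac\delta2\Big)L
     +\Big(\gamma+\frac{4K}{R}\Big)V\Big]\dd|\sigma| .
\]
Take $\theta=\max\{1-\delta/2,\ \gamma+4K/R\}$.
\end{proof}

\subsection{Concluding the proof of the Main Theorem}

The set $\PP_1$ is complete for $\|\cdot\|_*$, because $\mu\mapsto(L+V)\mu$
identifies it with a closed subset of the Banach space of finite signed
measures. Each $\Sg_t$ maps $\PP_1$ into itself by Lemma~\ref{lem:lyap}. By
Proposition~\ref{prop:contr}, the map $\Sg_T$ has a unique fixed point $\muinv$
in $\PP_1$. For any $t$, the measure $\Sg_t\muinv$ is also such a fixed point,
so it equals $\muinv$. Thus $\muinv$ is invariant.

Let $\mu\in\PP_1$ and $k=\lfloor t/T\rfloor$. Since $\Sg_{t-kT}$ does not
increase $\|\cdot\|_1$, and $\|\cdot\|_1\le\|\cdot\|_*$,
\[
  \|\Sg_t\mu-\muinv\|_{\mathrm{var}}
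  \le\|\Sg_{kT}\mu-\muinv\|_*
  \le\theta^{t/T-1}\Big(L+1+\int\|x\|\,\mu(\mathrm{d}x)+\|\muinv\|_*\Big).
\]
This proves \eqref{mixing} for $\mu\in\PP_1$. For other $\mu$, the right-hand
side of \eqref{mixing} is infinite.

Finally, let $\mu$ be any invariant probability measure. By \eqref{mixing} for
Dirac masses and dominated convergence,
$\mu(\Gamma)=\int P_t(x,\Gamma)\,\mu(\mathrm{d}x)\to\muinv(\Gamma)$ as
$t\to\infty$. Hence $\mu=\muinv$. \qed

\section{Application to independent baths}\label{sec:baths}

In the oscillator networks of \cite[Section~4.3]{NR}, the coordinates of the
noise jump independently of one another. The jump law is then carried by the
coordinate axes, so the Main Theorem does not apply, and the required adaptation
is only sketched there. With the present proof it is short.

\begin{theorem}
Let \textnormal{(C1)--(C3)} hold, and let the coordinates of $Y$ be independent
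compound Poisson processes with rates $\lambda_1,\dots,\lambda_n>0$. Suppose
that their jump laws have finite first moments and continuous positive densities
$\varrho_1,\dots,\varrho_n$ on $\R$. Then the conclusions of the Main Theorem
hold.
\end{theorem}

\begin{proof}
Apart from the Markov property, Section~\ref{sec:mixing} uses the noise only
through Lemmas~\ref{lem:lyap}--\ref{lem:kicks}. The first is unchanged, since
$Y$ is a compound Poisson process with integrable jumps.

For the other two, use lists of $mn$ kicks $a_ke_{i(k)}$, where $(e_i)$ is the
standard basis and $i(k)$ runs cyclically through $1,\dots,n$. These lists form
the open set $\{0<s_1<\dots<s_{mn}<T\}\times\R^{mn}$, on which $F_T$ is smooth.
Lemma~\ref{lem:density} holds with
\[
  p=\e^{-(\lambda_1+\dots+\lambda_n)T}
    \prod_{k=1}^{mn}\lambda_{i(k)}\varrho_{i(k)}(a_k).
\]
In Lemma~\ref{lem:kicks}, deliver the $i$th coordinate of $\xi_j$ at time
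$(j-1+\frac{i}{n+1})h$, and let $M$ bound $\sum_i|\zeta^i_t|\,\|Be_i\|$. Both
estimates in \eqref{forcing} then hold for the new kicks, and the rest of that
proof applies.
\end{proof}

\appendix
\section{Doing without Sard's theorem}\label{app:sard}

Step~1 of Proposition~\ref{prop:minor} is the only place where more than one
derivative of $f$ is used. The following lemma can replace it, with $T_*$ taking
the role of $T_0$ from then on. The Main Theorem therefore holds for every $f$
of class $C^1$. The idea of choosing a point of maximal rank comes from
geometric control theory~\cite{Kr,Su}.

\begin{lemma}
Let $f$ be of class $C^1$ and let \textnormal{(C1)--(C3)} hold. There are
$T_*>0$, $m\ge1$ and $\hat w\in W_{T_*,m}$ such that
$D_wF_{T_*}(\hat x,\hat w)$ is onto.
\end{lemma}

\begin{proof}
Let $k$ be the largest rank of $D_wF_T(\hat x,w)$ over all $T$, $m$ and $w$.
Suppose that it is attained at $T_*$ and $\hat w\in W_{T_*,m}$, and put
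$x_1=F_{T_*}(\hat x,\hat w)$.

Take $\kappa$ from Lemma~\ref{lem:kicks} for $\hat x$, $T_0$, $\epsilon_0/2$ and
$\KK$. Since $\kappa(\KK)$ is compact, (C3) applies to
$F_{T_0}(x,\kappa(\cdot))$ for all $x$ in a neighbourhood of $\hat x$. By (C2)
and Lemma~\ref{lem:kicks}, some list leads from $x_1$ into this neighbourhood.
Concatenating lists, we find $T'$ and $m'$ with
$F_{T'}(x_1,W_{T',m'})\supset G$.

The $C^1$ map $H(w,w')=F_{T'}(F_{T_*}(\hat x,w),w')$ on
$W_{T_*,m}\times W_{T',m'}$ gives the endpoint of a concatenated list started at
$\hat x$. Its rank is therefore at most $k$ everywhere. At the points
$(\hat w,w')$ the rank is at least $k$, because $D_xF_{T'}$ is a product of
derivatives of flows and hence invertible. So the set $A$ where $H$ has rank $k$
is open, and $H(A)\supset G$. By the constant rank theorem, $H(A)$ is a
countable union of $k$-dimensional $C^1$ submanifolds. Since $\Vol(G)>0$, this
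forces $k=d$.
\end{proof}

\end{document}
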